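% Claude. Autonomous unpublished manuscript
\magnification \magstep1
\raggedbottom
\openup 1\jot
\def\tr{{\rm tr}}
\def\Tr{{\rm Tr}}
\def\ip#1#2{\langle #1,#2\rangle}
\def\sect#1{\vskip 0.3cm\leftline{\bf #1}\nobreak\vskip 0.3cm\noindent}

\centerline {\bf THE COMMUTATORS REPRODUCED BY NON-CANONICAL MAPS}
\centerline {\bf OF THE HARMONIC OSCILLATOR}
\vskip 1cm
\noindent
{\bf Abstract}. We determine which commutators can be obtained from the
annihilation and creation operators through the maps $A=SaT^{-1}$,
$B=Ta^{\dagger}S^{-1}$, with $S$ and $T$ bounded and invertible. Let $F$ be
any matrix with finite rows and columns, for example a polynomial in $a$ and
$a^{\dagger}$ or an arbitrary function of the number operator $N$. Then
$[A,B]=I+F$ can be achieved if and only if $F$ is neither a compact
perturbation of a non-zero scalar nor a trace-class operator with non-zero
trace. The infimum of the condition numbers of $S$ and $T$ is evaluated
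exactly, and the Hermitian $F$ for which $T$ can be unitary are characterized.
For the $q$-deformation $F=(q-1)N$ with $q\neq 1$ a unitary $T$ is impossible,
contrary to an earlier claim. Nevertheless, for every complex $q$ there are
explicit solutions with $S$ and $T$ arbitrarily close to the identity.

\sect{1. INTRODUCTION}
Deformed commutation relations, such as the relation
$aa^{\dagger}-qa^{\dagger}a=I$ of Arik and Coon [1], are often studied by
expressing the deformed operators through the undeformed ones. The usual
method multiplies $a$ by a function of $N=a^{\dagger}a$ [2,3], and works by
changing the spectrum of $a^{\dagger}a$. A similarity applied to both $a$ and
$a^{\dagger}$, as in the theory of pseudo-bosons and deformed quons [4], keeps
that spectrum, but it also keeps the commutation relation.

An intermediate possibility was proposed by Esposito in Ref. [5]. Starting
from $[a,a^{\dagger}]=I$, he defined
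$$
A\equiv SaT^{-1},\qquad B\equiv Ta^{\dagger}S^{-1},
\eqno (1.1)
$$
and stated that an invertible $S$ and a unitary $T$ can be found for which
$$
[A,B]=I+(q-1)N.
\eqno (1.2)
$$
His argument takes for $T$ a translation and for $S$ the multiplication by
$x$, and turns Eq. (1.2) into a second-order differential equation for a wave
function. This yields equality only on the finite-dimensional space of
solutions of that equation. We shall see that, as an operator identity with
$T$ unitary, Eq. (1.2) forces $q=1$.

This paper solves the existence problem for the maps (1.1) with a general
right-hand side. As far as we know, this has not been done before. The closest
results concern bounded operators. Brown and Pearcy [6] proved that the
commutators of bounded operators are all the operators other than compact
perturbations of non-zero scalars. Davidson and Marcoux [7] studied linear
combinations of operators similar to a given bounded one. Operators with zero
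diagonal were characterized by Fan [8], and similarity to such operators was
studied by Fan and Fong [9]. Liu [10] has shown that, for compact operators
outside the trace class, that similarity can be almost unitary. One step of our
construction is a version of the Fan--Fong reduction, and the two-dimensional
similarities used in it are close to those of Ref. [10].

Section 2 states the results. Sections 3 and 4 treat invertible $S$ and $T$,
section 5 treats the unitary case, and section 6 is devoted to Eq. (1.2).

\sect{2. THE CONSISTENCY CONDITION FOR A GENERAL COMMUTATOR}
Let $e_{0},e_{1},\ldots$ be the number states, with scalar product linear in
the second argument. We denote by $\cal D$ the space of their finite linear
combinations, by ${\cal D}_{m}$ the subspace spanned by the $e_{n}$ with
$n\geq m$, and by $\Pi_{m}$ the projection onto the span of
$e_{0},\ldots,e_{m-1}$. The trace of the compression of $F$ to a
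finite-dimensional space $E\subset{\cal D}$ is written $\tr_{E}F$, and
$\tr_{m}F\equiv\sum_{n<m}F_{nn}$.

Let $\cal M$ be the algebra of matrices with finitely many non-zero entries in
each row and column. It acts on $\cal D$ and contains $a$, $a^{\dagger}$ and
every function of $N$. An element of $\cal M$ is called bounded, compact or of
trace class if it extends to such an operator. Every $F\in{\cal M}$ is {\it
block tridiagonal}: the non-negative integers can be cut into consecutive
finite intervals $\Lambda_{0},\Lambda_{1},\ldots$ so that $F_{ij}=0$ unless $i$
and $j$ belong to the same set
$$
J_{k}\equiv\Lambda_{k}\cup\Lambda_{k+1}.
\eqno (2.1)
$$
Let $\cal G$ be the group of bounded elements of $\cal M$ having a bounded
inverse in $\cal M$. The passage to another orthonormal basis whose linear span
is $\cal D$ is a unitary element of $\cal G$.

For $S,T\in{\cal G}$, the operators (1.1) and their adjoints leave $\cal D$
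invariant. Since $AB=S(N+I)S^{-1}$ and $BA=TNT^{-1}$, the relation $[A,B]=I+F$
is equivalent to the consistency condition (cf. Ref. [5])
$$
SNS^{-1}-TNT^{-1}=F.
\eqno (2.2)
$$
This equation is preserved by the substitution
$$
(S,T,F)\rightarrow (WS,WT,WFW^{-1}),\qquad W\in{\cal G}.
\eqno (2.3)
$$

Departure from unitarity is measured by the condition number
$\kappa(S)\equiv\|S\|\,\|S^{-1}\|$. For bounded $F$, let $\Omega(F)$ be the set
of all limits $(\alpha,\rho)$ of $(\ip{x_{k}}{Fx_{k}},\|Fx_{k}\|^{2})$, where
the $x_{k}$ are unit vectors tending weakly to zero. If $F$ is not compact, this
set has points with $\rho>0$, and we define
$$
\gamma\equiv\inf\left\{{|\alpha|\over\sqrt{\rho}}:
(\alpha,\rho)\in\Omega(F),\ \rho>0\right\}\in[0,1].
\eqno (2.4)
$$
This is a version, modulo compact operators, of Gustafson's total
antieigenvalue [11].
\vskip 0.2cm
\noindent
{\bf Theorem 1}. {\it For $F\in{\cal M}$, Eq. (2.2) has a solution
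$S,T\in{\cal G}$ if and only if $F$ is of neither of the following types:}
\item {(i)} {\it $\lambda I+K$ with $\lambda\neq 0$ and $K$ compact;}
\item {(ii)} {\it of trace class, with $\Tr\,F\neq 0$.}

\noindent
{\it When solutions exist, the infima over them of $\kappa(S)$, of $\kappa(T)$
and of $\max(\kappa(S),\kappa(T))$ coincide. Their value is $1$ if $F$ is
unbounded or compact, and otherwise it is}
$$
\sqrt{1+\gamma\over 1-\gamma}.
\eqno (2.5)
$$

We call $F$ {\it balanced} if every finite-dimensional subspace of $\cal D$ is
contained in a finite-dimensional $E\subset{\cal D}$ with $\tr_{E}F=0$.
\vskip 0.2cm
\noindent
{\bf Theorem 2}. {\it For Hermitian $F\in{\cal M}$ the following are
equivalent:}
\item {(a)} {\it Eq. (2.2) has a solution in $\cal G$ with $S$ or $T$ unitary;}
\item {(b)} {\it it has a solution in $\cal G$ with both unitary, so that
$B=A^{\dagger}$;}
\item {(c)} {\it $F$ is balanced.}

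\noindent
{\it For $F=f(N)$, with $f_{\pm}\equiv\max(\pm f,0)$, they hold if and only if
$\sum f_{+}(n)=\sum f_{-}(n)\leq\infty$ and, moreover, $f$ either vanishes for
large $n$ or takes each sign infinitely often.}
\vskip 0.2cm
\noindent
{\bf Theorem 3}. {\it If $q\neq 1$, Eq. (1.2) has no solution with $T$ unitary,
even in the wider sense specified in section 6. For every $q\in{\bf C}$ and
$\varepsilon>0$ there are $S,T\in{\cal G}$ which map the domain of each $N^{s}$,
$s\geq 0$, onto itself, for which Eq. (1.2) holds on the whole domain of $N$,
and such that $\|S-I\|<\varepsilon$, $\|T-I\|<\varepsilon$ and}
$$
\|(A-a)\psi\|+\|(B-a^{\dagger})\psi\|\leq\varepsilon\|(N+I)^{1/2}\psi\|
\eqno (2.6)
$$
{\it on the domain of $N^{1/2}$.}

\sect{3. TRACE OBSTRUCTIONS}
We first prove the necessity part of Theorem 1 and the lower bound (2.5). Only
bounded $F$ need be considered.

The set $\Omega(F)$ is convex. Indeed, given two sequences $x_{k}$ and $x'_{k}$
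defining points of it, we can replace $x'_{k}$ by a subsequence so that
$\ip{x'_{k}}{Mx_{k}}\rightarrow 0$ for $M=I,F,F^{\dagger},F^{\dagger}F$. The
vectors $\sqrt{t}\,x_{k}+\sqrt{1-t}\,x'_{k}$, once normalized, then define the
convex combination. For non-compact $F$ this has two consequences:
$$
(0,0)\in\Omega(F)\ \Longrightarrow\ \gamma=0,
\eqno (3.1)
$$
$$
\gamma=1\ \Longleftrightarrow\ F\hbox{ is of type (i)}.
\eqno (3.2)
$$
The first follows by considering the points $(t\alpha,t\rho)$ with
$t\rightarrow 0$. For the second, if $\gamma=1$ the convex set $\Omega(F)$ lies
on the paraboloid $\rho=|\alpha|^{2}$, and so is a single point
$(\lambda,|\lambda|^{2})$, with $\lambda\neq 0$. Then
$\|(F-\lambda I)x_{k}\|\rightarrow 0$ for every weakly null sequence of unit
vectors, i.e. $F-\lambda I$ is compact. The converse is immediate.

Suppose now that Eq. (2.2) holds, and put $G\equiv T^{-1}FT$ and
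$V\equiv T^{-1}S$. Since $\cal D$ is a core for $N$, we have $N+G=VNV^{-1}$ as
closed operators. For $s>0$ let
$$
R_{0}\equiv(N+s)^{-1},\qquad R\equiv(N+G+s)^{-1}=VR_{0}V^{-1}.
$$
As $s\rightarrow\infty$, both have operator norm $O(s^{-1})$ and
Hilbert--Schmidt norm $O(s^{-1/2})$. By similarity,
$$
0=\Tr(R^{2}-R_{0}^{2})=2\Tr(R_{0}(R-R_{0}))+\Tr((R-R_{0})^{2}).
$$
On inserting $R-R_{0}=-R_{0}GR=-R_{0}GR_{0}+R_{0}GR_{0}GR$ we obtain
$$
2\Tr(GR_{0}^{3})=2\Tr(R_{0}^{2}GR_{0}GR)+\Tr((R_{0}GR)^{2}).
\eqno (3.3)
$$
Each term on the right contains four resolvents. If $G$ is of trace class, these
terms are $O(s^{-4})$, whereas $s^{3}\Tr(GR_{0}^{3})\rightarrow\Tr\,G$. Thus
$\Tr\,F=0$, and type (ii) is excluded.

For general bounded $G$, we estimate two of the resolvents in Hilbert--Schmidt
norm, and the right-hand side of Eq. (3.3) is $O(s^{-3})$. Since
$\sum_{n}(n+s)^{-3}\geq 1/(2s^{2})$,
$$
{\sum_{n}G_{nn}(n+s)^{-3}\over\sum_{n}(n+s)^{-3}}\rightarrow 0.
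\eqno (3.4)
$$
In this average the weight of each fixed $n$ tends to zero. Hence $0$ lies in
the convex hull of the limit points of the sequence $G_{nn}$. By convexity of
$\Omega(G)$, there is a weakly null sequence of unit vectors $z_{k}$ with
$\ip{z_{k}}{Gz_{k}}\rightarrow 0$.

The Wielandt inequality [12] states that, if $z$ and $z'$ are orthogonal,
$$
|\ip{Tz}{Tz'}|\leq\chi\,\|Tz\|\,\|Tz'\|,\qquad
\chi\equiv{\kappa(T)^{2}-1\over\kappa(T)^{2}+1}.
\eqno (3.5)
$$
We apply it to $z_{k}$ and $Gz_{k}-\ip{z_{k}}{Gz_{k}}z_{k}$. For
$x_{k}\equiv Tz_{k}/\|Tz_{k}\|$ this gives
$|\ip{x_{k}}{Fx_{k}}|\leq\chi\|Fx_{k}\|+o(1)$, so that $\Omega(F)$ contains a
point with $|\alpha|\leq\chi\sqrt{\rho}$. If $F$ is not compact it follows that
$\gamma\leq\chi<1$, where (3.1) is used if $\rho=0$. By (3.2), type (i) is
excluded. Moreover, $\gamma\leq\chi$ says that $\kappa(T)$ is at least the number
(2.5). The same bound for $\kappa(S)$ follows upon replacing $(S,T,F)$ by
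$(T,S,-F)$.

\sect{4. CONSTRUCTION OF THE MAPS}
Let $F\in{\cal M}$ be of neither type (i) nor type (ii). We shall remove its
diagonal by a similarity and split the result into two triangular parts. A
rearrangement of the spectrum of $N$ then makes it possible to absorb both parts
by small similarities.

Put $r_{0}=0$ if $F$ is unbounded or compact, and
$r_{0}=\gamma/\sqrt{1-\gamma^{2}}$ otherwise; this is finite by (3.2). Fix
$r>r_{0}$. We claim that {\it for every $m$ there is a finite, possibly empty,
orthonormal system $x_{1},y_{1},\ldots,x_{l},y_{l}$ in ${\cal D}_{m}$ with}
$$
\Bigl|\tr_{m}F+\sum_{i}\ip{x_{i}}{Fx_{i}}\Bigr|
\leq r\sum_{i}|\ip{y_{i}}{Fx_{i}}|.
\eqno (4.1)
$$

Let $F$ be bounded and non-compact. There is then $(\alpha,\rho)\in\Omega(F)$
with $|\alpha|<r\sqrt{\rho-|\alpha|^{2}}$. After a change which tends to zero in
norm, the corresponding sequence satisfies $x_{k}\in{\cal D}_{n_{k}}$ with
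$n_{k}\rightarrow\infty$. Since $F$ is block tridiagonal, along a subsequence the
planes spanned by $x_{k}$ and $Fx_{k}$ lie in ${\cal D}_{m}$ and are mutually
orthogonal. Let $y_{k}$ be a unit vector of the $k$-th plane orthogonal to
$x_{k}$. Then $r|\ip{y_{k}}{Fx_{k}}|-|\ip{x_{k}}{Fx_{k}}|$ has a positive limit,
and (4.1) holds for large $l$.

For the other cases, define $\vartheta\in(0,\pi/2)$ by $\tan\vartheta=r/2$. Let
$u,v$ be orthonormal with $\ip{u}{Fv}=\ip{v}{Fu}=0$, and put $\mu=\ip{u}{Fu}$,
$\nu=\ip{v}{Fv}$ and
$$
x=u\sin\vartheta+v\cos\vartheta,\qquad y=u\cos\vartheta-v\sin\vartheta.
\eqno (4.2)
$$
Then $\ip{y}{Fx}=\ip{x}{Fy}=(\mu-\nu)\sin\vartheta\cos\vartheta$, and therefore
$$
r|\ip{y}{Fx}|-|\ip{x}{Fx}|\geq|\mu|\sin^{2}\vartheta-2|\nu|.
\eqno (4.3)
$$
We also note that $F$ differs from its compression to any ${\cal D}_{n}$ in only
finitely many entries.

If $F$ is unbounded, take $v=e_{m}$, and $n$ so large that ${\cal D}_{n}$ is
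orthogonal to $v$, $Fv$ and $F^{\dagger}v$. By polarization, $|\mu|$ is unbounded
as $u$ ranges over the unit vectors of ${\cal D}_{n}$. By (4.3), a single pair
gives (4.1).

If $F$ is compact but not of trace class, one of the Hermitian matrices
$(F+F^{\dagger})/2$ and $(F-F^{\dagger})/2i$ has compressions to
finite-dimensional subspaces of ${\cal D}_{m}$ with arbitrarily large trace norm.
Their eigenvectors provide orthonormal $u_{1},\ldots,u_{l}$ with $\sum|\mu_{i}|$
as large as we please. For the $v_{i}$ we take distinct number states, so far out
that they are orthogonal to all $u_{j},Fu_{j},F^{\dagger}u_{j}$ and that
$\sum|\nu_{i}|\leq 1$. Summation of (4.3) gives (4.1).

Last, let $F$ be of trace class with $\Tr\,F=0$. If its compression to
${\cal D}_{m}$ vanishes, then $\tr_{m}F=0$ and the empty system suffices.
Otherwise choose $u\in{\cal D}_{m}$ with $\mu\neq 0$, and a distant number state
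$v$ for which the right-hand side of (4.3) is positive. Put $x_{1}=y$ and
$y_{1}=x$. For large $n$, complete this pair by $x_{2},\ldots,x_{l}$ to an
orthonormal basis of the span of $e_{m},\ldots,e_{n-1}$, and put $y_{i}=e_{n+i}$
for $i\geq 2$. The left-hand side of (4.1) is then $|\tr_{n}F-\ip{x}{Fx}|$, which
tends to $|\ip{x}{Fx}|<r|\ip{y_{1}}{Fx_{1}}|$. The claim is proved.

By (4.1) there are complex numbers $w_{i}$ with $|w_{i}|\leq r$ and
$$
\tr_{m}F+\sum_{i}\bigl(\ip{x_{i}}{Fx_{i}}+w_{i}\ip{y_{i}}{Fx_{i}}\bigr)=0.
\eqno (4.4)
$$
We use this for $m=m_{1}<m_{2}<\cdots$, taking $m_{k+1}$ so large that the $k$-th
system lies in the range of $\Pi_{m_{k+1}}$. Let $V$ act on each plane
$(x_{i},y_{i})$ of each system as
$$
\pmatrix{1&w_{i}\cr 0&h_{i}\cr},\qquad h_{i}\equiv\sqrt{1+|w_{i}|^{2}},
\eqno (4.5)
$$
and as the identity on the orthogonal complement of all these planes. The squared
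singular values of (4.5) are $h_{i}(h_{i}\pm|w_{i}|)$. As $|w_{i}|$ grows, the
larger increases from $1$ and the smaller decreases from $1$. Thus $V\in{\cal G}$
and $\kappa(V)\leq r+\sqrt{1+r^{2}}$.

Let $E_{k}$ be spanned by the range of $\Pi_{m_{k}}$ and the $x_{i}$ of the
$k$-th system, and let $E_{0}=0$. These spaces increase to $\cal D$. The operator
$V$ commutes with $\Pi_{m_{k}}$, fixes $x_{i}$, and satisfies
$V^{\dagger}x_{i}=x_{i}+{\overline w}_{i}y_{i}$. Hence Eq. (4.4) says that
$\tr_{E_{k}}(VFV^{-1})=0$, and the compression of $VFV^{-1}$ to each
$E_{k}\ominus E_{k-1}$ is traceless. A finite traceless matrix has zero diagonal
in a suitable orthonormal basis [12]. We have thus found $W\in{\cal G}$ such that
$$
G\equiv W^{-1}FW\hbox{ has zero diagonal},\qquad
\kappa(W)\leq r+\sqrt{1+r^{2}}.
\eqno (4.6)
$$

The next step adapts the classical splitting of a zero-diagonal matrix into two
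nilpotent ones. It applies to any block-tridiagonal $G$ with zero diagonal and
any $D={\rm diag}(d_{n})$ with distinct $d_{n}$. We reorder the indices, putting
those of the even-numbered intervals $\Lambda_{k}$ before those of the
odd-numbered ones, and keeping the natural order within each class. A {\it chain}
from $i$ to $j$ is a sequence $i=i_{0},i_{1},\ldots,i_{l}=j$, with $l\geq 1$,
which is strictly monotonic for this order and has all
$G_{i_{s}i_{s+1}}\neq 0$. Its weight is
$$
\prod_{s=0}^{l-1}{G_{i_{s}i_{s+1}}\over d_{j}-d_{i_{s}}}.
\eqno (4.7)
$$
A step which leaves an interval changes the parity of the interval, and a
monotonic sequence can do this only once. Hence {\it every chain lies in one of
the sets $J_{k}$}.

Let $(K_{+})_{ij}$ be the sum of the weights of the increasing chains from $i$ to
$j$. Let $(K_{-})_{ij}$ be the corresponding sum over decreasing chains, each
weight being multiplied by $(-1)^{l}$. An entry $(K_{\pm}^{l})_{ij}$ vanishes
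unless there is a chain from $i$ to $j$ with at least $l$ steps. The Neumann
series therefore terminates in each row and column, and $I+K_{\pm}$ is invertible
in $\cal M$. Write $G=G_{+}+G_{-}$, where $G_{+}$ contains the entries $G_{ij}$
with $i$ before $j$. Separating the first step of each chain, we find
$$
(d_{j}-d_{i})(K_{\pm})_{ij}=\pm\bigl(G_{\pm}(I+K_{\pm})\bigr)_{ij}.
$$
This means that $(I+K_{\pm})D=(D\pm G_{\pm})(I+K_{\pm})$, and hence
$$
(I+K_{+})D(I+K_{+})^{-1}-(I+K_{-})D(I+K_{-})^{-1}=G.
\eqno (4.8)
$$

It remains to choose $D$. {\it Given any positive numbers $g_{k}$, there is a
bijection $n\mapsto d_{n}$ of the non-negative integers such that}
$$
|d_{i}-d_{j}|\geq g_{k}\quad\hbox{for all distinct }i,j\in J_{k}.
\eqno (4.9)
$$
To build it, we alternate two moves. In the first, the least index still without
a value receives a value sufficiently far above all those already used. In the
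second, the least unused value is given to an index so large that no $J_{k}$
containing it has yet received a value. Both moves preserve (4.9), and together
they exhaust all indices and all values.

Each $J_{k}$ contains finitely many chains. Given $0<\varepsilon<1$, we take
$g_{k}$ so large that the moduli of their weights add up to at most
$2^{-k-1}\varepsilon$. Then $\|K_{\pm}\|\leq\varepsilon$. If $U$ is the
permutation matrix with $UNU^{-1}=D$, Eqs. (4.6) and (4.8) show that
$$
S=W(I+K_{+})U,\qquad T=W(I+K_{-})U
\eqno (4.10)
$$
belong to $\cal G$ and solve Eq. (2.2). Their condition numbers are at most
$(r+\sqrt{1+r^{2}})(1+\varepsilon)/(1-\varepsilon)$. As $r\rightarrow r_{0}$ and
$\varepsilon\rightarrow 0$ this tends to the value stated in Theorem 1, whose
proof is now complete.

Theorem 1 also holds for an {\it arbitrary bounded operator} $F$, if $S$ and $T$
range over all bounded operators with bounded inverse and Eq. (2.2) is read as
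the identity $SNS^{-1}=TNT^{-1}+F$ of closed operators. Section 3 used nothing
more. For the converse, apply the Gram--Schmidt process to the vectors obtained
from the $e_{n}$ by all words in $F$ and $F^{\dagger}$. This gives an orthonormal
basis in which $F$ has finite rows and columns, and the substitution (2.3)
carries a solution back to the original basis.

\sect{5. APPLICATION OF THE SCHAUDER--TYCHONOFF THEOREM}
We now prove Theorem 2. Clearly (b) implies (a). If (a) holds, both
$X\equiv SNS^{-1}$ and $Y\equiv TNT^{-1}$ are Hermitian, since one of them is and
so is their difference. Each has orthogonal eigenvectors spanning $\cal D$, with
eigenvalues $0,1,2,\ldots$ By the minimum principle for sums of eigenvalues [12],
$\tr_{E}X$ and $\tr_{E}Y$ are at least $n(n-1)/2$ whenever $\dim E=n$. If $E'$
and $E''$ are the ranges of $S\Pi_{n}$ and $T\Pi_{n}$, it follows that
$$
\tr_{E'}F\leq 0\leq\tr_{E''}F.
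\eqno (5.1)
$$
A given finite-dimensional subspace of $\cal D$ lies in both $E'$ and $E''$ for
large $n$. The $n$-dimensional subspaces of $E'+E''$ containing it form a
connected set, so the trace of $F$ vanishes on one of them. This proves (c).

Conversely, let $F\neq 0$ be balanced. We first find an orthonormal basis
spanning $\cal D$ in which {\it $F$ has zero diagonal and, for each $n\geq 1$,
either $F_{n-1,n}>0$ or $F$ commutes with $\Pi_{n}$}.

Choose finite-dimensional spaces $0=E_{0}\subset E_{1}\subset\cdots$ with union
$\cal D$, such that $\tr_{E_{k}}F=0$ and $FE_{k}\subset E_{k+1}$. Put
$M_{k}\equiv E_{k}\ominus E_{k-1}$. If $F$ has infinitely many non-zero entries,
we can arrange that its compression to every $M_{k}$ is non-zero. Otherwise we let
$E_{1}$ be the span of enough number states to carry all of $F$, and take the
later $M_{k}$ one-dimensional. Let $u_{0},\ldots,u_{l-1}$ be orthonormal
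eigenvectors of the compression to $M_{k}$, with eigenvalues
$\lambda_{0}\geq\cdots\geq\lambda_{l-1}$. With $\omega={\rm e}^{2\pi i/l}$, we use
in $M_{k}$ the basis $v_{s}=l^{-1/2}\sum_{j}\omega^{sj}u_{j}$, $0\leq s<l$. Then
$\ip{v_{s}}{Fv_{s}}=0$ and, if $l\geq 2$,
$$
l(1-\omega)\ip{v_{s}}{Fv_{s+1}}
=\sum_{j=1}^{l-1}(\lambda_{j-1}-\lambda_{j})(1-\omega^{j}).
\eqno (5.2)
$$
The right-hand side has positive real part, because the $\lambda_{j}$ are not all
equal.

The $u_{j}$ may still be multiplied by independent, uniformly distributed phases.
The entry of $F$ between the last vector of $M_{k}$ and the first vector of
$M_{k+1}$ is a trigonometric polynomial in these phases. It is almost surely
non-zero, unless the whole block of $F$ between $M_{k}$ and $M_{k+1}$ vanishes, in
which case $E_{k}$ is invariant. We fix phases which work for all $k$. A final
change of phases of the basis vectors makes all $F_{n-1,n}$ non-negative. By
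(2.3), we may assume that the resulting basis is $e_{0},e_{1},\ldots$

Let $\Gamma$ be the set of $n\geq 1$ with $F_{n-1,n}>0$. Let $O_{n}$ be the
rotation of the plane $(e_{n-1},e_{n})$ which takes $e_{n-1}$ to
$e_{n-1}\cos\theta_{n}+e_{n}\sin\theta_{n}$, where $\theta_{n}=0$ if
$n\notin\Gamma$. We define
$$
O_{\theta}\equiv\prod_{n\ {\rm even}}O_{n}\prod_{n\ {\rm odd}}O_{n},\qquad
F_{\theta}\equiv O_{\theta}^{\dagger}FO_{\theta},\qquad
\tau_{n}(\theta)\equiv\tr_{n}F_{\theta}.
\eqno (5.3)
$$
Each of the two products consists of rotations in mutually orthogonal planes, and
every $O_{j}$ with $j\neq n$ commutes with $\Pi_{n}$. Hence $\tau_{n}$ is a smooth
function of $\theta_{n-1},\theta_{n},\theta_{n+1}$ only, and it vanishes when
$\theta_{n}=0$. At $\theta=0$ one has
$\partial\tau_{n}/\partial\theta_{n}=2F_{n-1,n}$. Since each angle occurs in at
most three of these functions, there are $\delta_{n}>0$, $n\in\Gamma$, such that
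$\partial\tau_{n}/\partial\theta_{n}\geq F_{n-1,n}$ for all $n\in\Gamma$ on the
whole box $|\theta_{j}|\leq\delta_{j}$. On this box,
$$
\pm\tau_{n}(\theta)\geq b_{n}\equiv\delta_{n}F_{n-1,n}>0
\quad\hbox{if }\theta_{n}=\pm\delta_{n}.
\eqno (5.4)
$$

The $O_{\theta}$ have uniformly bounded bandwidth, so all the $F_{\theta}$ are
block tridiagonal for a single choice of intervals $\Lambda_{k}$. Write
$F_{\theta}=F'_{\theta}+F''_{\theta}$, where $F'_{\theta}$ is the direct sum of
the compressions of $F_{\theta}$ to the $J_{k}$ with $k$ even. Then $F''_{\theta}$
has zero diagonal and is a direct sum over the $J_{k}$ with $k$ odd. With $d_{n}$
as in (4.9), and real parameters $|z_{n}|\leq 1$, put
$$
X={\rm diag}(d_{n}+z_{n})+F'_{\theta},\qquad
Y={\rm diag}(d_{n}+z_{n})-F''_{\theta}.
\eqno (5.5)
$$
Both are direct sums of finite Hermitian matrices, $Y$ is diagonal on
$\Lambda_{0}$, and $X-Y=F_{\theta}$.

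The block of $X$ or $Y$ belonging to $J_{k}$ has the form ${\rm diag}(d_{n})+H$,
with $\|H\|\leq C_{k}$ independently of $z$, $\theta$ and $d$. If $g_{k}>4C_{k}$,
it has exactly one eigenvalue within $C_{k}$ of each $d_{n}$, and this eigenvalue
depends continuously on $(z,\theta)$. The components of its normalized eigenvector
other than the $n$-th are $O(1/g_{k})$. The $n$-th row of the eigenvalue equation
thus gives, for $X$ and $Y$ respectively, the eigenvalues
$$
\xi_{n}=d_{n}+z_{n}+(F_{\theta})_{nn}+s_{n},\qquad
\eta_{n}=d_{n}+z_{n}+s'_{n},
\eqno (5.6)
$$
with remainders which are $O(1/g_{k})$ uniformly in $(z,\theta)$. We choose
$g_{k}$ so large that the moduli of the remainders of this block add up to less
than $1$, and to less than $b_{n}/2$ for every $n\in\Gamma\cap J_{k}$.

Consider now
$$
\phi_{n}(z,\theta)\equiv\sum_{j<n}(\xi_{j}-\eta_{j})
=\tau_{n}(\theta)+\sum_{j<n}s_{j}-\sum_{j<n}s'_{j}.
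\eqno (5.7)
$$
By invariance of the trace, the remainders of a complete block add up to zero.
Only the block of $X$ and the block of $Y$ containing $n$ therefore contribute to
the last two sums. For $n\in\Gamma$ this gives $|\phi_{n}-\tau_{n}|<b_{n}$, and
hence, by (5.4),
$$
\pm\phi_{n}>0\quad\hbox{if }\theta_{n}=\pm\delta_{n}.
\eqno (5.8)
$$
For $n\notin\Gamma$, the projection $\Pi_{n}$ commutes with $F_{\theta}$, $X$ and
$Y$. The $\xi_{j}$ and $\eta_{j}$ with $j<n$ are then the eigenvalues of $X$ and
$Y$ on its range, so that $\phi_{n}=\tau_{n}=0$ identically.

The Schauder--Tychonoff theorem [13] states that a continuous map of a non-empty
compact convex subset of a locally convex space into itself has a fixed point.
(For finite inverse eigenvalue problems, the use of fixed points goes back to
Hadeler [14].) We apply it to the set of all our parameters $(z,\theta)$, with the
product topology, and to the map
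$$
z_{n}\rightarrow -s'_{n},\qquad
\theta_{n}\rightarrow\max\bigl(-\delta_{n},
\min(\delta_{n},\theta_{n}-\phi_{n})\bigr)\quad(n\in\Gamma).
\eqno (5.9)
$$
This map is continuous, each component being a continuous function of finitely
many coordinates. At a fixed point $\eta_{n}=d_{n}$ for all $n$. Moreover, (5.8)
rules out $\theta_{n}=\pm\delta_{n}$, so that $\phi_{n}=0$ for $n\in\Gamma$ as
well. Thus $\xi_{n}=\eta_{n}=d_{n}$ for all $n$. Each of $X$ and $Y$ then has an
orthonormal basis of eigenvectors spanning $\cal D$, with every non-negative
integer occurring once as an eigenvalue. Both are therefore conjugate to $N$ by
unitary elements of $\cal G$. Since $F=O_{\theta}(X-Y)O_{\theta}^{\dagger}$,
statement (b) follows.

Finally, let $F=f(N)$. If $F$ is balanced, for each $m$ there are numbers
$t_{n}\in[0,1]$, the diagonal entries of a projection, of which only finitely many
are non-zero, with
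$$
\sum_{n<m}f(n)+\sum_{n\geq m}t_{n}f(n)=0.
\eqno (5.10)
$$
Hence $\sum_{n<m}f_{\pm}(n)\leq\sum_{n}f_{\mp}(n)$ for all $m$, and the two total
sums agree. If $f$ does not change sign for $n\geq m$, these sums are finite and
(5.10) gives $\sum_{n\geq m}(1-t_{n})f(n)=0$, so that $f$ vanishes for large $n$.

In the other direction, the case of finitely supported $f$ is trivial. If $f$
takes each sign infinitely often, then for every $l$ the values of $\tr_{E}F$ on
$l$-dimensional $E\subset{\cal D}_{m}$ form an interval containing $0$. The union
of these intervals contains every number strictly between
$-\sum_{n\geq m}f_{-}(n)$ and $\sum_{n\geq m}f_{+}(n)$. If the total sums agree,
$-\tr_{m}F$ is such a number, and $F$ is balanced. This completes the proof of
Theorem 2.

\sect{6. THE $q$-DEFORMED COMMUTATOR}
Put $c\equiv q-1$. The failure of Eq. (1.2) for unitary $T$ does not depend on our
use of $\cal G$. Let $Y=TNT^{-1}$, with $T$ any unitary operator. In place of
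$SNS^{-1}$, let $X$ be any closed operator having eigenvectors $x_{n}$, with
$Xx_{n}=nx_{n}$, which span a dense subspace. This allows $S$ to be unbounded. We
claim that {\it if $X=Y+cN$ on a subspace of the domain of $N$ which is a core for
$X$ and for $Y$, then $c=0$}.

If $c$ is not real, we have ${\rm Im}\ip{\psi}{X\psi}={\rm Im}(c)\ip{\psi}{N\psi}$
on the core. Approximating $x_{n}$ in the graph norm of $X$, and using
$N\geq I-\Pi_{1}$, we find that every $x_{n}$ is proportional to $e_{0}$, which is
absurd. If $c$ is real, $X$ is closed and symmetric, with a complete set of
eigenvectors, and so it is unitarily equivalent to $N$. Upon exchanging $X$ and
$Y$ if necessary, it is enough to exclude $c>0$. Let $y_{0}$ be the normalized
ground state of $Y$. The inequality
$$
\ip{\psi}{X\psi}\geq\|\psi\|^{2}-|\ip{y_{0}}{\psi}|^{2}
+c\bigl(\|\psi\|^{2}-|\ip{e_{0}}{\psi}|^{2}\bigr)
\eqno (6.1)
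$$
holds on the core, and hence on the domain of $X$. For $\psi=x_{0}$ it shows that
$x_{0}$, $y_{0}$ and $e_{0}$ are proportional. For $\psi=x_{1}$ it then gives
$1\geq 1+c$, a contradiction.

We now construct the solutions of Theorem 3. They require a separate argument,
since the permutation in (4.10) need not preserve the domain of $N$. Fix an integer
$p\geq 2$. Every $n\geq 1$ is uniquely of the form $mp^{k}$, with $m$ not divisible
by $p$, and therefore
$$
N=0\oplus\bigoplus_{m}mD,\qquad D\equiv{\rm diag}(1,p,p^{2},\ldots).
\eqno (6.2)
$$
It is enough to solve the problem for $D$. For $k\geq 0$ we define
$$
t\equiv p^{-1/2},\qquad\sigma_{k}\equiv\sum_{j=0}^{k}p^{j},\qquad
\Delta_{k}\equiv p^{k+1}-p^{k},\qquad w_{k}\equiv{\sigma_{k}\over\Delta_{k}},
\eqno (6.3)
$$
$$
\beta_{k}\equiv{w_{k}\over t}\quad(k\ {\rm even}),\qquad
\beta_{k}\equiv{w_{k}\over t(1+w_{k-1})(1+w_{k+1})}\quad(k\ {\rm odd}).
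\eqno (6.4)
$$
Since $w_{k}\leq p/(p-1)^{2}\leq 4/p$, we have $0<\beta_{k}\leq 4t$. Let $L_{e}$ be
the identity matrix with additional entries $t$ at the places $(k+1,k)$, $k$ even.
Let $U_{e}$ be the identity matrix with additional entries $\beta_{k}$ at the
places $(k,k+1)$, $k$ even. Define $L_{o}$ and $U_{o}$ in the same way with $k$
odd. Each of the four is inverted by changing the sign of its additional entries.
Put
$$
W\equiv L_{o}L_{e}U_{e}U_{o},\qquad G\equiv W^{-1}DW.
\eqno (6.5)
$$

To see that $G$ has zero diagonal, we follow the partial sums $\sum_{j\leq k}M_{jj}$
of the current matrix $M$ through the four conjugations. Conjugation by $U_{e}$ or
$U_{o}$ lowers the $k$-th sum by $\beta_{k}M_{k+1,k}$ if $k$ has the corresponding
parity, and leaves the other sums unchanged. The first two conjugations keep $M$
lower triangular, with partial sums $\sigma_{k}$, and produce
$M_{k+1,k}=t\Delta_{k}$ for all $k$. Conjugation by $U_{e}$ then reduces each even
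sum to $\sigma_{k}-\beta_{k}t\Delta_{k}=0$.

For odd $k$, the entry $t\Delta_{k}$ at $(k+1,k)$ is the only non-zero entry of
$L_{o}^{-1}DL_{o}$ in rows $k+1,k+2$ and columns $k-1,k$. On the pair $(j,j+1)$
with $j$ even, the blocks of $L_{e}U_{e}$ and of its inverse are
$$
\pmatrix{1&\beta_{j}\cr t&1+w_{j}\cr},\qquad
\pmatrix{1+w_{j}&-\beta_{j}\cr -t&1\cr}.
$$
After three conjugations that entry has therefore become
$(1+w_{k+1})t\Delta_{k}(1+w_{k-1})$. By (6.4), conjugation by $U_{o}$ makes the odd
sums vanish too. Thus all $G_{kk}=0$.

From now on $C$ denotes constants which may depend on $q$ but not on $p$. We call a
matrix $M$ {\it small} if it has bandwidth at most $C$ and
$$
|M_{ij}|\leq Ct^{\max(1,|i-j|)}.
\eqno (6.6)
$$
Sums and products of small matrices are small, so $W-I$ and $W^{-1}-I$ are small.
The entries of $W$ and $W^{-1}$ vanish for $|i-j|>2$. Hence $G_{ij}=0$ for
$|i-j|>4$, and
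$$
|G_{ij}|\leq C\sum_{l:\,|l-i|\leq 2}p^{\,l-|i-l|/2-|l-j|/2}\leq Cp^{(i+j)/2}.
\eqno (6.7)
$$

We apply Eq. (4.8) to $cG$, with $d_{k}=p^{k}$ and intervals $\Lambda_{k}$ of length
four. A chain then lies among eight consecutive indices, so that $K_{\pm}^{8}=0$ and
the number of chains with given end points is bounded. For $i\neq j$ we have
$|p^{j}-p^{i}|\geq{1\over 2}p^{\max(i,j)}$. By (6.7), the weight (4.7) has modulus at
most
$$
C\,{p^{(i+j)/2}\prod_{s=1}^{l-1}p^{i_{s}}\over
p^{\max(i,j)}\prod_{s=1}^{l-1}p^{i_{s}}}=Ct^{|i-j|}.
\eqno (6.8)
$$
Thus $K_{\pm}$ and $(I+K_{\pm})^{-1}-I$ are small. We finally set
$$
V_{\pm}\equiv D^{-1/4}W(I+K_{\pm})D^{1/4}.
\eqno (6.9)
$$
By Eqs. (4.8) and (6.5),
$$
V_{+}DV_{+}^{-1}-V_{-}DV_{-}^{-1}=cD^{-1/4}WGW^{-1}D^{1/4}=cD.
\eqno (6.10)
$$
The operators $S=1\oplus\bigoplus_{m}V_{+}$ and $T=1\oplus\bigoplus_{m}V_{-}$
therefore solve Eq. (2.2) with $F=cN$.

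Let $V$ be any of $V_{\pm}$, $V_{\pm}^{-1}$. For each real $s$, the matrix
$D^{s}VD^{-s}$ has finite bandwidth and bounded entries, and so it is bounded. Hence
$S,T\in{\cal G}$, and they map the domain of every $N^{s}$, $s\geq 0$, continuously
onto itself. In particular they preserve the Schwartz space, and Eq. (1.2) extends
from $\cal D$ to the domain of $N$. For $0\leq s\leq{1\over 2}$, Eqs. (6.6) and (6.9)
bound the entries of $D^{s}(V-I)D^{-s}$ by $Cp^{|i-j|/4-\max(1,|i-j|)/2}$, so that
$$
\|D^{s}(V-I)D^{-s}\|\leq Cp^{-1/4}.
\eqno (6.11)
$$
Now $A-a=(S-I)aT^{-1}+a(T^{-1}-I)$, and there is a similar formula for
$B-a^{\dagger}$. Also $\|a\psi\|=\|N^{1/2}\psi\|$ and
$\|a^{\dagger}\psi\|^{2}=\|N^{1/2}\psi\|^{2}+\|\psi\|^{2}$. The cases $s=0$ and
$s={1\over 2}$ of (6.11) thus give all the estimates of Theorem 3 when $p$ is large
enough.

\sect{7. CONCLUDING REMARKS}
The program of Ref. [5] can be carried out for every $q$, provided that the
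unitarity of $T$ is given up, and an arbitrarily small departure from unitarity is
enough. More generally, the maps (1.1) produce every unbounded correction
$F\in{\cal M}$ to the canonical commutator, although $AB$ and $BA$ retain the spectra
of $aa^{\dagger}$ and $a^{\dagger}a$. The only obstructions concern bounded
corrections, and are the two listed in Theorem 1.

Some examples show how the criteria are used. The commutator of the Arik--Coon
oscillator, $[A,B]=q^{N}$, is reproduced if and only if $|q|\geq 1$, since $q^{N}-I$
is of type (i) exactly when $|q|<1$ and is never of type (ii). For real $q$, unitary
maps in $\cal G$ suffice exactly when $q=1$ or $q<-1$. Wigner's commutator [15],
$[A,B]=I+\nu(-1)^{N}$, is reproduced by unitary maps for every real $\nu$. For
$F=\lambda I+\nu(-1)^{N}$ with $0<\nu<\lambda$, the set $\Omega(F)$ is the segment
joining the two points $(\lambda\pm\nu,(\lambda\pm\nu)^{2})$. One finds
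$\gamma=\sqrt{1-\nu^{2}/\lambda^{2}}$, and the infimum (2.5) equals
$(\lambda+\sqrt{\lambda^{2}-\nu^{2}})/\nu$, which diverges as $F$ approaches the
excluded operator $\lambda I$.

We have not determined when the infimum in Theorem 1 is attained. Apart from the case
of Eq. (1.2), we have also left open the classification with $T$ unitary when $F$ is
not Hermitian, or when the maps are not required to belong to $\cal G$.

\vskip 0.3cm
\leftline {\bf REFERENCES}
\vskip 0.3cm
\item {[1]}
M. Arik and D. D. Coon (1976). {\it J. Math. Phys.} {\bf 17}, 524.
\item {[2]}
A. P. Polychronakos (1990). {\it Mod. Phys. Lett. A} {\bf 5}, 2325.
\item {[3]}
V. I. Man'ko, G. Marmo, E. C. G. Sudarshan and F. Zaccaria (1996).
{\it f-Oscillators and Nonlinear Coherent States} (quant-ph/9612006).
\item {[4]}
F. Bagarello (2010). {\it Construction of Pseudo-Bosons Systems}
(arXiv:1003.4620); (2017). {\it Deformed Quons and Bi-Coherent States}
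(arXiv:1703.10021).
\item {[5]}
G. Esposito (2001). {\it A New Application of Non-Canonical Maps in Quantum
Mechanics} (quant-ph/0109036).
\item {[6]}
A. Brown and C. Pearcy (1965). {\it Ann. Math.} {\bf 82}, 112.
\item {[7]}
K. R. Davidson and L. W. Marcoux (2004). {\it J. Operator Theory} {\bf 52}, 113.
\item {[8]}
P. Fan (1984). {\it Trans. Amer. Math. Soc.} {\bf 283}, 239; see also P. Fan,
C. K. Fong and D. A. Herrero (1987). {\it Proc. Amer. Math. Soc.} {\bf 99}, 445.
\item {[9]}
P. Fan and C. K. Fong (1987). {\it Proc. Roy. Irish Acad. A} {\bf 87}, 147.
\item {[10]}
Z. Liu (2026). {\it Every Compact Operator is a Commutator of Compact Operators}
(arXiv:2609.20672).
\item {[11]}
K. Gustafson (1994). {\it Linear Algebra Appl.} {\bf 208/209}, 437.
\item {[12]}
R. A. Horn and C. R. Johnson (1985). {\it Matrix Analysis} (Cambridge University
Press, Cambridge), sections 2.2, 4.3 and 7.4.
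\item {[13]}
M. Reed and B. Simon (1972). {\it Methods of Modern Mathematical Physics.
Vol. I: Functional Analysis} (Academic Press, New York), chapter V.
\item {[14]}
K. P. Hadeler (1968). {\it Linear Algebra Appl.} {\bf 1}, 83.
\item {[15]}
E. P. Wigner (1950). {\it Phys. Rev.} {\bf 77}, 711.

\bye
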